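\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A Short Proof of the Cho--Choi--Park Bound\\ for Hippchen's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ and $Q$ be longest paths in a $k$-connected graph of order $n$.
Hippchen conjectured that they have at least $k$ common vertices, and Cho, Choi, and Park proved the lower bound $\min\{k,\lceil(8k-n-4)/3\rceil\}$.
We give a one-page proof of the stronger bound $\min\{k,8k-n-2\}$, working directly from the definition of connectivity.
It needs neither path rotations nor any form of Menger's Theorem.
\end{abstract}

\section{Introduction}

A connected graph cannot contain two disjoint longest paths.
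Gallai asked whether a single vertex must lie on all of its longest paths. The answer is no, and the survey~\cite{SZZ} describes the work that grew out of this question.
For just two longest paths, Hippchen~\cite{Hippchen} proposed that higher connectivity forces a larger intersection.
The analogous statement for longest cycles, with $k\ge2$, is attributed to Smith; see~\cite{Grotschel}.

\begin{conjecture}[\cite{Hippchen}]\label{conj}
Any two longest paths of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

The cases $k\le3$ are due to Hippchen, the case $k=4$ to Guti\'errez~\cite{G21}, and the case $k=5$ to Cho, Choi, and Park~\cite{CCP}.

\begin{theorem}[\cite{Hippchen,G21,CCP}]\label{thm:five}
Conjecture~\ref{conj} holds whenever $k\le5$.
\end{theorem}

The conjecture is now known for $k\le7$~\cite{GV}, and Ma, Ning, and Zhao~\cite{MNZ} obtained $\lfloor k/600\rfloor$ common vertices for every $k$.
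Our subject is the main theorem of~\cite{CCP}, which applies when $k$ is large compared with the order of the graph.

\begin{theorem}[\cite{CCP}]\label{thm:CCP}
Any two longest paths of a $k$-connected graph of order $n$ have at least $\min\left\{k,\left\lceil\frac{8k-n-4}{3}\right\rceil\right\}$ common vertices.
\end{theorem}

The original proof rotates one path repeatedly to find a suitable edge, applies the Fan Lemma at both ends of that edge, and bounds their neighborhoods by an injection.
Guti\'errez and Valqui~\cite{GV} passed from paths to cycles and proved the bound $\min\{k,8k-n-9\}$.
They use two fans, Dirac's circumference theorem, small cases of Smith's conjecture, and a separate analysis of two-vertex components outside a longest cycle.
Recently, Guti\'errez~\cite{G26} reached $\min\{k,10k-n-22\}$, using four weighted fans and separate arguments for components that are edges, stars, or triangles.
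We prove the following without appealing to any earlier theorem.

\begin{theorem}\label{thm:main}
Any two longest paths of a $k$-connected graph of order $n$ have at least $\min\{k,8k-n-2\}$ common vertices.
\end{theorem}

This implies Theorem~\ref{thm:CCP} for all $k$ and $n$: if the paths have $s<k$ common vertices, then $3s\ge s\ge 8k-n-2$, so $s\ge\left\lceil\frac{8k-n-4}{3}\right\rceil$.
It also enlarges the range $n\le5k-2$ in which~\cite{CCP} confirms the conjecture.

\begin{corollary}
Conjecture~\ref{conj} holds for graphs of order at most $7k-2$.
\end{corollary}

The closest earlier argument is that of~\cite{GV}.
From it we take the passage to cycles, the distinction between small and large components outside a longest cycle, and the estimate of the cycle's length by two overlapping sets of its vertices.
The inclusion--exclusion step that brings in $n$ is also used in~\cite{CCP}.
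The difference is that our two sets come from explicit vertex cuts instead of fans.
For a two-vertex component, each set then has at least $k$ elements rather than $k-1$, and this makes the separate analysis of such components in~\cite{GV,G26} unnecessary.
Counting consecutive attachments of a component that have distinct neighbors in it is a classical idea; compare the strong attachments of Fan~\cite{Fan}.

Section~\ref{sec:pre} fixes notation and records two observations, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
To cover both results of~\cite{CCP}, Section~\ref{sec:five} adds a short proof of Theorem~\ref{thm:five} by a method of Zhan~\cite{Zhan}; nothing else depends on it.
Section~\ref{sec:remarks} discusses the limits of the argument.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple.
A \emph{cut} of $G$ is a set $Z$ of vertices such that $G-Z$ is disconnected.
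The graph $G$ is \emph{$k$-connected} if it has more than $k$ vertices and no cut with fewer than $k$ vertices.
We write $\ell(F)$ for the number of edges of a path or cycle $F$, and $P_{[x,y]}$ for the part of a path $P$ between $x$ and $y$. The sign $+$ denotes concatenation.

Each cycle $C$ is given an orientation.
A nonempty set $U\subseteq V(C)$ divides $C$ into $|U|$ \emph{$U$-arcs}, each running from a vertex of $U$ to the next one.
If $|U|=1$, the only $U$-arc is $C$ itself.

\begin{lemma}\label{lem:detour}
Let $t$ and $t'$ be distinct vertices of a longest cycle $C$ in $G$.
If $G-V(C)$ contains a path on $r$ vertices from a neighbor of $t$ to a neighbor of $t'$, then both paths from $t$ to $t'$ in $C$ have length at least $r+1$.
\end{lemma}

\begin{proof}
A shorter one could be replaced by the route through $G-V(C)$, giving a longer cycle.
\end{proof}

Let $G^*$ be obtained from $G$ by adding a vertex $z$ adjacent to all vertices of $G$.

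\begin{lemma}[\cite{GV}]\label{lem:apex}
If $G$ is $k$-connected with $k\ge1$, then $G^*$ is $(k+1)$-connected, and joining $z$ to both ends of a longest path of $G$ gives a longest cycle of $G^*$.
\end{lemma}

\begin{proof}
Every cut of $G^*$ consists of $z$ and a cut of $G$.
Every cycle of $G^*$ becomes a path of $G$ when one suitable vertex is deleted.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem rests on the following lemma about a single cycle.

\begin{lemma}\label{lem:key}
Let $C$ be a longest cycle in a $k$-connected graph $G$ with $k\ge2$, and let $H$ be a component of $G-V(C)$ with $h$ vertices.
Then $\ell(C)\ge(h+1)k$ if $h\le2$, and $\ell(C)\ge4(k-1)$ if $h\ge3$.
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices of $C$ with a neighbor in $H$.
By Lemma~\ref{lem:detour}, no two of them are consecutive on $C$.
Hence $T\ne V(C)$, so $T$ is a cut, and $\ell(C)\ge2|T|\ge2k$.
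This settles $h=1$.

Let $h\ge2$ and $r=\min\{h,3\}$.
We will find sets $A,B\subseteq T$ such that
\begin{equation}\label{eq:star}
\text{every $(A\cup B)$-arc starting in $A\cap B$ has length at least $r+1$.}
\end{equation}
The other $(A\cup B)$-arcs have length at least $2\ge\frac{r+1}{2}$, so summing over all arcs will give
\begin{equation}\label{eq:count}
\ell(C)\ge\frac{r+1}{2}\,\bigl(|A|+|B|\bigr).
\end{equation}

\smallskip\noindent
\emph{Case 1: $H$ has a cut vertex $w$.}
Here $r=3$.
Take two components $H_1,H_2$ of $H-w$, and let $A$ and $B$ be their respective sets of neighbors on $C$.
Both $A\cup\{w\}$ and $B\cup\{w\}$ separate $H_1$ from $H_2$, so $|A|,|B|\ge k-1$.

Consider an $(A\cup B)$-arc from $t\in A\cap B$ to $t'$, where by symmetry $t'\in B$.
If $t'=t$, its length is $\ell(C)\ge2k\ge4$.
Otherwise, take a path in $H$ from a neighbor of $t$ in $H_1$ to a neighbor of $t'$ in $H_2$.
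It passes through $w$, so it has at least three vertices, and the arc has length at least $4$ by Lemma~\ref{lem:detour}.
Thus \eqref{eq:star} holds, and \eqref{eq:count} gives $\ell(C)\ge4(k-1)$.

\smallskip\noindent
\emph{Case 2: $H$ has no cut vertex.}
Any two distinct vertices of $H$ are joined in $H$ by a path on at least $r$ vertices, because for $h\ge3$ every edge of $H$ lies on a cycle of $H$.
For $u\in V(H)$ and $t\in T$, put
\[
f_u(t)=\begin{cases}
w&\text{if $t$ has exactly one neighbor $w$ in $H$, and $w\ne u$,}\\
t&\text{otherwise.}
\end{cases}
\]
The set $f_u(T)$ contains an end of every edge between $H$ and $C$, and it avoids both $u$ and $V(C)\setminus T$.
It is therefore a cut, so $f_u$ takes at least $k\ge2$ values.
As we go once around $C$, each of these values is at some point followed by a different one.
So, writing $t'$ for the next vertex of $T$ after $t$, the set
\[
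A_u=\{t\in T: f_u(t)\ne f_u(t')\}
\]
has at least $k$ elements.

Choose distinct $u,v\in V(H)$, and let $A=A_u$ and $B=A_v$.
If $t$ and $t'$ have the same unique neighbor $w$ in $H$, then $w\ne u$ or $w\ne v$, and accordingly $t\notin A$ or $t\notin B$.
Hence, for $t\in A\cap B$, we can pick distinct neighbors of $t$ and $t'$ in $H$ and join them in $H$ by a path on at least $r$ vertices.
By Lemma~\ref{lem:detour}, the $T$-arc starting at $t$ has length at least $r+1$.
Thus \eqref{eq:star} holds, and \eqref{eq:count} gives $\ell(C)\ge(r+1)k$, which is $3k$ for $h=2$ and $4k$ for $h\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let two longest paths of $G$ have $s$ common vertices.
By Lemma~\ref{lem:apex}, they extend to longest cycles $C$ and $D$ of the $(k+1)$-connected graph $G^*$, with $s+1$ common vertices.
If $C$ spans $G^*$, then $s=n>k$.
Otherwise, apply Lemma~\ref{lem:key} to a largest component of $G^*-V(C)$, say with $h$ vertices.

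Suppose that $h\le2$.
The common vertices divide $D$ into $s+1$ arcs, each with at most $h$ internal vertices. So
\[
(h+1)(s+1)\ge\ell(D)=\ell(C)\ge(h+1)(k+1),
\]
and $s\ge k$.
If instead $h\ge3$, then $\ell(C)=\ell(D)\ge4k$. So
\[
n+1\ge|V(C)\cup V(D)|\ge8k-(s+1),
\]
and $s\ge8k-n-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:five}}\label{sec:five}

As noted in~\cite{GV}, Theorem~\ref{thm:five} follows from Lemma~\ref{lem:apex} and Gr\"otschel's work on cycles~\cite{Grotschel}.
The direct proof below uses the shortest connecting path and the two exchanges with which Zhan~\cite{Zhan} compares a longest path with a longest cycle.
Swapping parallel arcs appears already in~\cite{CCP,GVbi}.
Our only change is to label the common vertices after choosing the connecting path, which leaves two cyclic orders to inspect.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Suppose that longest paths $P$ and $Q$ of a $k$-connected graph $G$ have fewer than $k\le5$ common vertices.
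Extend them to longest cycles $C$ and $D$ of $G^*$, and let $S=V(C)\cap V(D)$.
Then $G^*-S$ is connected, and $2\le|S|\le5$ since $P$ and $Q$ meet.
Also $S\ne V(C)$, since an end of $P$ has at least $k$ neighbors, all on $P$.

By an arc we mean an $S$-arc of $C$ or $D$.
Pair an arc of $C$ with an arc of $D$ if they have the same ends, and call them \emph{twins}; when $|S|=2$, fix either of the two possible pairings.
The unpaired arcs are \emph{single}.
Twins have equal length, as otherwise the longer could replace the shorter.
Hence the single arcs of $C$ have as many internal vertices in total as those of $D$.

A \emph{link} is a path in $G^*-S$, with no internal vertex on a single arc, from an arc $X$ of $C$ to an arc $Y$ of $D$ such that $X$ and $Y$ are twins or are both single.
A link exists.
Indeed, if some single arc has an internal vertex, take a shortest path in $G^*-S$ from the single arcs of $C$ to those of $D$.
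Otherwise, some two twins have internal vertices, and any path between them in $G^*-S$ will do.

Let $R$ be a shortest link, from $x\in V(X)$ to $y\in V(Y)$.
Then $R$ meets $X\cup Y$ only in $x$ and $y$, and misses at least one arc of every pair of twins other than $\{X,Y\}$.
For each such pair, reroute $C$ and $D$ so that both use the same arc, one that $R$ misses.
They remain longest cycles, and now $R$ meets $C$ only in $x$ and $D$ only in $y$.
We obtain a contradiction by finding two cycles of total length $\ell(C)+\ell(D)+2\ell(R)$.

If $X$ and $Y$ have a common end $a$, replace $X_{[a,x]}$ in $C$ by $Y_{[a,y]}+R$, and replace $Y_{[a,y]}$ in $D$ by $X_{[a,x]}+R$.

Otherwise, $X$ and $Y$ are single, and the ends $a,b$ of $X$ and $c,d$ of $Y$ are distinct.
No arc of $C$ joins $c$ and $d$. So $S$ has a fifth vertex $e$, and we may assume that $C$ visits $S$ in the order $a,b,c,e,d$.
No arc of $D$ joins $a$ and $b$, which leaves two orders for $D$, up to reversal.
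In each, the eight arcs other than $X$ and $Y$, with shared arcs counted twice, split into two paths:
\[
\begin{array}{c|c|c}
\text{order on }D&\text{path from $c$ to $a$}&\text{path from $d$ to $b$}\\ \hline
c,d,a,e,b&c,b,e,d,a&d,a,e,c,b\\
c,d,b,e,a&c,b,d,e,a&d,a,c,e,b
\end{array}
\]
Closing the first path with $X_{[a,x]}+R+Y_{[y,c]}$ and the second with $X_{[b,x]}+R+Y_{[y,d]}$ gives the two cycles.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} can be applied directly to two longest cycles of a $k$-connected graph of order $n$, where $k\ge2$.
It gives $\min\{k,8k-n-8\}$ common vertices, compared with $\min\{k,8k-n-16\}$ in~\cite{GV}.

Lemma~\ref{lem:key} leaves little room for improvement.
The join of $K_k$ with $k+1$ disjoint copies of $K_h$ is $k$-connected, and its longest cycles have length $(h+1)k$.
So the lemma is sharp for $h\le2$, and the coefficient $4$ cannot be raised for $h=3$.
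We do not recover the bound of~\cite{G26}, whose term $10k-n-22$ exceeds $8k-n-2$ exactly when $k\ge11$.
We do not know whether explicit cuts can replace the four fans used there.

\begin{thebibliography}{99}

\bibitem{CCP}
E.-K. Cho, I.~Choi, and B.~Park.
Improvements on Hippchen's conjecture.
\emph{Discrete Math.}, 345:113029, 2022. arXiv:2011.09061.

\bibitem{Fan}
G.~Fan.
Long cycles and the codiameter of a graph, I.
\emph{J. Combin. Theory Ser. B}, 49:151--180, 1990.

\bibitem{Grotschel}
M.~Gr\"otschel.
On intersections of longest cycles.
In B.~Bollob\'as, editor, \emph{Graph Theory and Combinatorics}, pages 171--189. Academic Press, 1984.

\bibitem{G21}
J.~Guti\'errez.
On the intersection of two longest paths in $k$-connected graphs.
\emph{Pro Mathematica}, 31(62):11--23, 2021.

\bibitem{G26}
J.~Guti\'errez.
An improved bound for the intersection of two longest cycles in $k$-connected graphs.
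arXiv:2611.07145, 2026.

\bibitem{GVbi}
J.~Guti\'errez and C.~Valqui.
Bi-traceable graphs, the intersection of three longest paths and Hippchen's conjecture.
arXiv:2101.07859, 2021.

\bibitem{GV}
J.~Guti\'errez and C.~Valqui.
On two conjectures about the intersection of longest paths and cycles.
\emph{Discrete Math.}, 347:114148, 2024. arXiv:2310.03849.

\bibitem{Hippchen}
T.~Hippchen.
\emph{Intersections of longest paths and cycles}.
Master's thesis, Georgia State University, 2008.

\bibitem{MNZ}
J.~Ma, B.~Ning, and Z.~Zhao.
Longest cycles intersect linearly in highly connected graphs.
arXiv:2609.20724, 2026.

\bibitem{SZZ}
A.~Shabbir, C.~T. Zamfirescu, and T.~I. Zamfirescu.
Intersecting longest paths and longest cycles: a survey.
\emph{Electron. J. Graph Theory Appl.}, 1(1):56--76, 2013.

\bibitem{Zhan}
X.~Zhan.
Intersection of a longest path and a longest cycle in a $k$-connected graph.
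arXiv:2612.14683, 2026.

\end{thebibliography}

\end{document}
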